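\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The wasted space in optimal packings\\ of random rectangles and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A packing of a family of boxes is a disjoint subfamily, and its wasted space is
the volume that it leaves uncovered. For $n$ random subintervals of $[0,1]$, the
least wasted space is known to be of order $(\log n)^2/n$. For random
rectangles, matching bounds have been obtained for packings that meet each
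vertical line at most once. In this paper, we study unrestricted packings in
every dimension $d\geq2$. In the plane, the least wasted space is shown to be of
exact order $(\log n)^2/\sqrt n$ and to obey a law of large numbers. In dimension
$d\geq3$, it is shown to be $(\log n)^{\gamma}/\sqrt n$ up to a power of
$\log\log n$, where $\gamma=\log(2d)/\log(d/(d-1))$.
\end{abstract}

\section{Introduction}

We consider the random boxes of the unit cube $[0,1]^d$ defined by
\[
  B_i=\prod_{j=1}^d\bigl(\xi_{i,j}\wedge\xi'_{i,j},\ \xi_{i,j}\vee\xi'_{i,j}\bigr),
  \qquad i\geq1,
\]
where all the variables $\xi_{i,j},\xi'_{i,j}$ are independent and uniform on
$[0,1]$. The boxes cannot be moved. One selects some of the first $n$ of them,
pairwise disjoint, so as to cover as much of the cube as possible. The
\emph{optimal wasted space} is thus
\begin{equation}\label{eq:Wn}
  W_n=\min\Bigl\{1-\sum_{i\in I}|B_i| :\ I\subset\{1,\dots,n\},\
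  B_i\cap B_{i'}=\emptyset\text{ for } i\neq i'\text{ in } I\Bigr\},
\end{equation}
where $|B|$ is the volume of $B$. For $d=1$, the intervals may be seen as
requests for the exclusive use of a resource, and $W_n$ is the idle time under
the best selection. For $d\geq2$, a request also specifies, say, a range of
frequencies or of memory addresses.

The largest \emph{number} of disjoint boxes was shown to be of order $\sqrt n$ by
Justicz \textit{et al.}~\cite{JSW} for $d=1$ and by Coffman \textit{et
al.}~\cite{CLSW} for $d=2$. The wasted space behaves differently. For $d=1$,
Coffman, Poonen and Winkler~\cite{CPW} found the order $(\log n)^2/n$, and their
upper bound was strengthened by Rhee and Talagrand~\cite{RT}. For $d=2$,
Rhee~\cite{Rhee} considered \emph{simple} packings, in which a vertical line meets
at most one rectangle. The expected wasted space of the best simple packing lies
between
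\[
  K^{-1}n^{-1/2}\exp\bigl(K^{-1}\sqrt{\log n}\bigr)
  \quad\text{and}\quad
  Kn^{-1/2}\exp\bigl(K\sqrt{\log n}\bigr)
\]
for some constant $K$. (The upper bound is quoted in~\cite{Rhee} from an earlier
work of the same author, which we have not been able to consult.)

We know of no result giving the order of $W_n$ itself in any dimension $d\geq2$,
and this is the problem addressed here. The answer involves the constants
\[
  b=\frac d{d-1},\qquad \gamma=\frac{\log(2d)}{\log b};
\]
thus $\gamma=2$ for $d=2$ and $\gamma=4.419\ldots$ for $d=3$. They come from an
elementary construction. Take $n^{-1/2}$ as the unit of volume and select a box
that almost fills the cube. It leaves $2d$ slabs, and the logarithm of the volume
is divided by about $b$ when one passes from the cube to a slab. Repeating the
operation in each slab, one ends with about $(\log n)^\gamma$ holes of unit
volume. The main work of this paper is to prove that no packing does essentially
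better. In the plane we obtain the exact order $(\log n)^2/\sqrt n$, together with
a law of large numbers (Theorem~\ref{thm:plane}). For $d\geq3$ we obtain the exact
exponent $\gamma$ of the logarithm, but our bounds differ by a factor
$(\log\log n)^\gamma$ (Theorem~\ref{thm:high}).

Section~\ref{sec:model} introduces a Poisson version of the model and analyses the
recursive construction. The planar case is treated in Section~\ref{sec:plane} and
higher dimensions in Section~\ref{sec:high}. Three combinatorial lemmas are proved
in the Appendix.

\section{The model and a recursive packing}\label{sec:model}

Throughout, $d\geq2$ is fixed, and $c,C$ denote positive constants that depend only
on $d$ and may change from line to line. We write $x_+=x\vee0$, $x_-=(-x)_+$, and
$\preceq$ for stochastic domination.

\subsection{Poisson representation}

A box is a product of $d$ non-empty bounded open intervals. We identify it with its
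$2d$ endpoints and write $\dd B$ for the Lebesgue measure on these. Let $\Pi$ be a
Poisson process of boxes with intensity $\dd B$. We will use the multivariate Mecke
formula (see Last and Penrose~\cite{LP}, Chapter~4): for measurable $h\geq0$,
\begin{equation}\label{eq:mecke}
  \E\sum_{B_1,\dots,B_N\in\Pi\text{ distinct}}h(B_1,\dots,B_N)
  =\int h\dd B_1\cdots\dd B_N .
\end{equation}

Let $Q$ be a box of volume $V$, and put $L=\log V$. The faces of $Q$ are called
\emph{walls}. A \emph{packing} is a finite family of disjoint boxes contained in
$Q$, and its \emph{waste} $W$ is the uncovered volume. It is a \emph{$\Pi$-packing}
if its boxes belong to $\Pi$. Let $X(V)$ be the least waste of a $\Pi$-packing. A
diagonal affine map that multiplies volumes by $\lambda$ multiplies $\dd B$ by
$\lambda^2$. Hence the law of $X(V)$ depends on $Q$ only through $V$, and we take
$Q$ to be a cube when convenient. Since adding boxes cannot increase the least
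waste, the same observation gives
\begin{equation}\label{eq:scale}
  X(\lambda V)\preceq\lambda X(V),\qquad \lambda\geq1 .
\end{equation}

Let $\nu(m)$ be a Poisson variable with mean $m$, independent of the boxes
in~\eqref{eq:Wn}. These boxes have density $2^d$ with respect to $\dd B$, so that
\begin{equation}\label{eq:poisson}
  W_{\nu(m)}\overset{\text{law}}{=}X(V)/V,\qquad V=(2^dm)^{1/2}.
\end{equation}
Moreover $W_n$ is non-increasing in $n$ and bounded by $1$. Outside an event of
probability at most $C\exp(-cn^{1/3})$,
\begin{equation}\label{eq:depoisson}
  W_{\nu(n+n^{2/3})}\leq W_n\leq W_{\nu(n-n^{2/3})} .
\end{equation}
It is therefore enough to study $X(V)$ as $V\to\infty$.

\subsection{The upper bound}

\begin{lem}\label{lem:step}
Let $L\geq1$, and let $L_1,\dots,L_{2d}\leq L-2d$ satisfy
$\sum_iL_i\geq(2d-2)L+(2d+2)\log L$. Then
\[
  X(e^L)\preceq(1+1/L)\sum_{i=1}^{2d}X_i+e^L\chi ,
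\]
where the variables on the right are independent, $X_i$ has the law of $X(e^{L_i})$,
and $\chi$ is a Bernoulli variable with mean $e^{-L^2}$.
\end{lem}

\begin{proof}
Given $B\subset Q$, cut $Q$ along the two faces of $B$ orthogonal to the first axis,
then cut the middle part along the two faces orthogonal to the second axis, and so
on. This divides $Q\setminus B$ into $2d$ slabs, with volumes $a_1,\dots,a_{2d}$. Let
$\mathcal S$ be the set of boxes $B$ such that $1\leq a_ie^{-L_i}\leq1+1/L$ for all
$i$. These inequalities imply $\sum_ia_i<V/2$. Each vector $(a_i)$ satisfying them
comes from exactly one box, whose volume exceeds $V/2$. The Jacobian matrix of
$B\mapsto(a_i)$ is triangular, with diagonal entries bounded by $V^{1-1/d}$. The
measure of $\mathcal S$ is thus at least $L^{-2d}V^{2-2d}\prod_ie^{L_i}\geq L^2$.

With probability at least $1-e^{-L^2}$, we can select a box of $\Pi\cap\mathcal S$,
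by a rule depending only on $\Pi\cap\mathcal S$. Its slabs are disjoint and contain
no member of $\mathcal S$. Conditionally on the selected box, they therefore carry
independent Poisson processes. Pack each slab optimally and apply~\eqref{eq:scale}.
\end{proof}

\begin{prop}\label{prop:upper}
For each $\eps\in(0,1)$ there exists $y_\eps$ with the following property. If
$y\geq y_\eps$, $k\geq1$ and $b^{k/2}y\leq L\leq(1-\eps)b^ky$, then
\begin{equation}\label{eq:iter}
  X(e^L)\preceq(1+\eps)\Bigl(\sum_{i=1}^{(2d)^k}X_i+Z\Bigr),
\end{equation}
where the $X_i$ are independent copies of $X(e^y)$, $Z\geq0$ and $\E Z\leq(2d)^k$. In
particular, $\E X(e^L)\leq CL^\gamma$ for $L\geq1$.
\end{prop}

\begin{proof}
Put $y_j=y\{(1-\eta)b^j+\eta b^{j/2}\}$, where $\eta\in[\eps,1]$ is chosen so that
$y_k=L$. Then $y_0=y$ and, if $y_\eps$ is large enough,
\[
  y_{j+1}-y_j\geq y(\sqrt b-1)\geq2d,\qquad
  by_j-y_{j+1}=y\eta b^{j/2}(b-\sqrt b)\geq3\log y_{j+1},\qquad
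  \prod_{j}(1+1/y_j)\leq1+\eps .
\]
So Lemma~\ref{lem:step} applies to $y_{j+1}$ with all the $L_i$ equal to $y_j$.
Iterating it gives~\eqref{eq:iter}, because each term $e^{y_j}\chi$ has mean at most
$1$ and there are at most $(2d)^k$ such terms. For the last claim, take $\eps=1/2$,
$y=y_\eps$ and the least $k$ such that $L\leq b^ky/2$, and note that $2d=b^\gamma$.
\end{proof}

\section{Packings in the plane}\label{sec:plane}

In this section $d=2$, so that $b=\gamma=2$.

\begin{thm}\label{thm:plane}
There exists a convex function $\Phi:(0,\infty)\to(0,\infty)$, satisfying
$\Phi(2x)=4\Phi(x)$, such that
\[
  \lim_{n\to\infty}\E\Bigl|\frac{\sqrt n\,W_n}{\Phi(\log n)}-1\Bigr|=0 .
\]
In particular, $W_n$ is of exact order $(\log n)^2/\sqrt n$, both in expectation and
in probability.
\end{thm}

\begin{rem}
The ratio $\Phi(x)/x^2$ is a continuous periodic function of $\log x$. If its minimum
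is attained at $x_0$, then bounding $\Phi$ by its chord on $[x_0,2x_0]$ shows that its
maximum is at most $9/8$ times its minimum.
\end{rem}

The lower bound rests on the following quantity. For a packing with waste $W$ and
areas $e^{\ell_1}\geq e^{\ell_2}\geq\cdots$, put
\[
  \Psi(s)=We^{-s}+\sum_i\log(1+e^{\ell_i-s}),\qquad s\in\R .
\]
The function $\Psi$ is decreasing. As $x\mapsto\log(1+x)$ is concave and vanishes at
zero,
\begin{equation}\label{eq:psi}
  \Psi(s)\geq\log(1+Ve^{-s})\geq L-s,\qquad \Psi(s-u)\leq e^u\Psi(s)\quad(u\geq0).
\end{equation}
We will show that halving $s$ roughly doubles $\Psi(s)$, for all $\Pi$-packings at once.

\subsection{Tilings and frames}

A \emph{tiling} is a packing with zero waste. Its rectangles are called \emph{cells},
and a cell $c$ has width $w_c$, height $h_c$ and area $a_c$. A \emph{crossing} is a
point where four cells meet. The \emph{segments} of a tiling are the maximal
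horizontal or vertical line segments made of sides of cells, other than the walls,
with the convention that the vertical ones are cut at every crossing. Each side of a
cell lies in one wall or one segment. A cell corner other than the four corners of $Q$
is either a T-junction (two cell corners, one endpoint of a segment) or a crossing
(four cell corners, two endpoints). Hence a tiling with $K$ cells has $K-1$ segments.

A \emph{frame} is a tiling with $K=4N+1$ cells and no crossing, in which $N\geq1$ cells
are marked, in such a way that each of the $4N$ segments contains exactly one side of a
marked cell.

\begin{lem}\label{lem:slide}
Almost surely, for any $\Pi$-packing, any $N\geq1$ of its rectangles and any $s\in\R$,
these rectangles are the marked cells of a frame such that
$\sum_c\log(1+e^{-s}a_c)\leq\Psi(s)$.
\end{lem}

\begin{proof}
Mark the $N$ rectangles, and complete the packing to a tiling in any way. The required
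inequality holds for this tiling, since $\log(1+x)\leq x$. Almost surely, no two sides
of rectangles of $\Pi$ are on the same line, and none is on a wall. So the $4N$ marked
sides lie in $4N$ distinct segments.

Suppose that there is another segment. It can be translated orthogonally to itself, in
either direction, until an adjacent cell becomes degenerate. This does not affect the
marked cells, and all the areas are affine functions of the position of the segment.
By concavity, $\sum_c\log(1+e^{-s}a_c)$ is no larger than before at one of the two
extreme positions. Move the segment there and discard the degenerate cells.

Each such move lowers the number of cells, so we end with exactly $4N$ segments. There
is no crossing left, since a crossing would give two marked sides on one vertical line.
\end{proof}

Two frames belong to the same \emph{class} if there are bijections between their cells
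and between their segments that preserve the marks, the segment or wall containing each
of the four sides of each cell, and the integers $\lfloor\log w_c\rfloor$ and
$\lfloor\log h_c\rfloor$. A class is \emph{realized} if it has a member whose marked
cells all belong to $\Pi$. The next proof uses the conservation law of the network that
Brooks \textit{et al.}~\cite{BSST} attached to a tiling.

\begin{lem}\label{lem:prob}
The class of a given frame with $K$ cells is realized with probability at most
\[
  \frac{(4e)^K}{V}\ \frac{\prod_ca_c}{\prod_{c\text{ marked}}a_c^2}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be a vertical segment or the left wall. Among the $k_\sigma$ cells whose
left side lies in $\sigma$, choose a tallest one. Its height is at least
$2^{-k_\sigma}$ times the length of $\sigma$. Let $T$ be the set of the $2N+1$ chosen
cells. Since $\sum_\sigma k_\sigma=K$, and each vertical side of a marked cell has a
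segment of its own,
\begin{equation}\label{eq:tree}
  \prod_{c\in T}h_c\geq2^{-K}h_Q\prod_{c\text{ marked}}h_c^2,
\end{equation}
where $h_Q$ is the height of $Q$.

Within the class, the heights of the $2N$ cells outside $T$ are given by a fixed affine
map of the ordinates of the $2N$ horizontal segments. We claim that its linear part is
injective. Let $\phi$ be a function on the horizontal segments, extended by zero to the
top and bottom walls. Let $\Delta_c$ be its increment from the bottom to the top of $c$,
and assume that $\Delta_c=0$ for $c\notin T$. By telescoping, the sum of $\Delta_c$ over
the cells on the right of a vertical segment equals the sum over the cells on its left,
and the sum along the left wall is zero. Going through the vertical segments from left
to right, we find that $\Delta_c=0$ for $c\in T$ as well. Hence $\phi=0$.

The linear part has integer entries, so its determinant is at least $1$ in absolute
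value. The vectors of ordinates of the members of the class thus lie in a set of measure
at most $\prod_{c\notin T}(eh_c)$. By~\eqref{eq:tree}, this is at most
\[
  e^{2N}2^K\,h_Q^{-1}\prod_ch_c\prod_{c\text{ marked}}h_c^{-2}.
\]
The symmetric bound holds for the abscissae of the vertical segments. The $4N$
coordinates of the segments are those of the marked cells, so~\eqref{eq:mecke} concludes
the proof.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:key}
With probability at least $1-V^{-1/2}$, the following holds for every $\Pi$-packing,
every $N\geq0$ not exceeding its number of rectangles, and every integer $s\leq L/4$:
\begin{equation}\label{eq:key}
  2\sum_{i=1}^N(\ell_i-2s)\leq\Psi(s)+C\bigl(N+\sqrt{N\Psi(s)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
For a frame with $K$ cells and $s\in\Z$, put $A_\pm=\sum_c(\log a_c-s)_\pm$ and
$\Sigma=\sum_{c\text{ marked}}\log a_c$. Call the frame \emph{$s$-exceptional} if
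\[
  2\Sigma+L/2>Ks+|s|+A_++C_2K\log(2+A_+/K),
\]
where $C_2$ will be chosen below. Consider such a frame, with $\lfloor A_+/K\rfloor=j$
and $\lfloor A_-/K\rfloor=j'$. By Lemma~\ref{lem:prob}, its class is realized with
probability at most
\[
  (4e)^K\exp(Ks+A_+-A_--L-2\Sigma)
  \leq V^{-1/2}e^{-|s|}\bigl\{4e^{1-j'}(2+j)^{-C_2}\bigr\}^K .
\]
By Lemma~\ref{lem:count}, at most $(4+j+j')^{C_1K}$ classes contain such a frame. Choose
$C_2$ so large that
\[
  \sum_{j,j'\geq0}4e^{1-j'}(2+j)^{-C_2}(4+j+j')^{C_1}\leq\tfrac12 ,
\]
and sum over $j,j'$, then over $K\geq5$ and $s\in\Z$. With probability at least
$1-V^{-1/2}$, there is no $s$ and no $s$-exceptional frame whose marked cells belong to
$\Pi$.

On this event, apply Lemma~\ref{lem:slide} to the $N\geq1$ largest rectangles of a
$\Pi$-packing. The resulting frame has $A_+\leq\Psi(s)$, whence
\[
  2\sum_{i=1}^N\ell_i+L/2\leq4Ns+2s_++\Psi(s)+C_2K\log(2+\Psi(s)/K).
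\]
It remains to use $2s_+\leq L/2$, $K\leq5N$ and $\log(2+x)\leq1+\sqrt x$. The case $N=0$
is trivial.
\end{proof}

\begin{prop}\label{prop:lower}
If $L\geq8$, then $X(V)\geq cL^2$ with probability at least $1-V^{-1/2}$.
\end{prop}

\begin{proof}
Consider a packing that satisfies~\eqref{eq:key}. We will use twice the inequality
\begin{equation}\label{eq:elem}
  \log(1+e^{x-1})\leq x,\qquad x\geq1 .
\end{equation}

We first prove that $\Psi(1)\geq cL^2$. Let $1\leq s\leq L/4$ be an integer. Apply
\eqref{eq:key} with $N=\#\{i:\ell_i>2s\}$, which is at most $\Psi(s)/s$. This gives
\[
  \sum_i(\ell_i-2s)_+\leq\tfrac12(1+Cs^{-1/2})\Psi(s).
\]
Put $s'=2s+\lceil\sqrt s\rceil$. If $\ell_i\geq2s+1$, then
$\log(1+e^{\ell_i-s'})\leq\ell_i-2s$ by~\eqref{eq:elem}. If $\ell_i<2s+1$, then, since
$x\leq3\log(1+x)$ on $[0,e]$,
\[
  \log(1+e^{\ell_i-s'})\leq e^{-\sqrt s}e^{\ell_i-2s}
  \leq3e^{-\sqrt s}\log(1+e^{\ell_i-s}).
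\]
Also $We^{-s'}\leq e^{-\sqrt s}We^{-s}$. Hence $\Psi(s')\leq\frac12(1+Cs^{-1/2})\Psi(s)$,
and therefore
\[
  s'\Psi(s')\leq(1+Cs^{-1/2})\,s\Psi(s).
\]
Start from $s_0=1$, put $s_{k+1}=s_k'$, and stop at the first $k$ such that $s_k>L/8$.
Then $s_k\leq3L/8$. Since $s_j\geq2^j$, the product of the factors $1+Cs_j^{-1/2}$ is
bounded. By~\eqref{eq:psi}, $\Psi(1)\geq cs_k\Psi(s_k)\geq cL^2$.

We now show that $W$ accounts for a fixed proportion of $\Psi(1)$. For an integer
$u\geq1$, put
\[
  N_u=\#\{i:\ell_i>-3u/2\},\qquad Y_u=\sum_{i=1}^{N_u}(\ell_i+2u)\geq uN_u/2 .
\]
Inequality~\eqref{eq:key} with $s=-u$ yields
$2Y_u\leq\Psi(-u)+C\{Y_u/u+(Y_u\Psi(-u)/u)^{1/2}\}$. So there is a constant integer
$u_0\geq8$ such that
\[
  Y_u\leq\tfrac23\Psi(-u)\quad\text{and}\quad N_u\leq\Psi(-u),\qquad u\geq u_0 .
\]
By~\eqref{eq:psi}, the total area of the rectangles with $\ell_i\leq-3u_0/2$ is at most
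\[
  \sum_{u\geq u_0}e^{-3u/2}N_{u+1}
  \leq\Psi(-u_0)\sum_{u\geq u_0}e^{-3u/2}e^{u+1-u_0}\leq7e^{-3u_0/2}\Psi(-u_0).
\]
By~\eqref{eq:elem}, the other rectangles contribute at most $Y_{u_0}$ to $\Psi(-u_0)$.
Thus
\[
  \Psi(-u_0)\leq e^{u_0}W+\bigl(\tfrac23+7e^{-u_0/2}\bigr)\Psi(-u_0)
  \leq e^{u_0}W+\tfrac56\Psi(-u_0),
\]
and $W\geq e^{-u_0}\Psi(-u_0)/6\geq c\Psi(1)$.
\end{proof}

\subsection{Law of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $f(L)=\E X(e^L)$. Let $\underline F(x)$ and $\overline F(x)$ be the lower and upper
limits of $4^{-k}f(2^kx)$ as $k\to\infty$. By Propositions~\ref{prop:upper}
and~\ref{prop:lower}, both lie between $cx^2$ and $Cx^2$. Under the conditions of
Proposition~\ref{prop:upper},
\begin{equation}\label{eq:mean}
  f(L)\leq(1+\eps)4^k(f(y)+1).
\end{equation}
Let $x<x'$ and $\eps\leq1-x/x'$. Take $y=2^jx'$ and $L=2^{j+k}x$, and let $k\to\infty$,
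then $j\to\infty$, then $\eps\to0$. We obtain $\overline F(x)\leq\underline F(x')$. In
particular, $\overline F$ is non-decreasing.

Next, apply Lemma~\ref{lem:step} with $L=2^{k+1}x$, $L_1=L_2=2^kx_1$ and $L_3=L_4=2^kx_2$.
Letting $k\to\infty$ gives
\[
  \overline F(x)\leq\tfrac12\{\overline F(x_1)+\overline F(x_2)\}
  \qquad\text{if }\ x_1\vee x_2<2x<x_1+x_2 .
\]
The choice $x_1=x_0-\delta$, $x_2=x_0+3\delta$, $x=x_0+\delta/2$ with $\delta\downarrow0$
shows that $\overline F(x_0+)\leq\overline F(x_0-)$. So $\overline F$ is continuous. It
follows that $\underline F=\overline F=:F$, and that $F$ is convex. Clearly
$F(2x)=4F(x)$. Together with continuity, this implies that $F(\theta x)/F(x)\to1$ as
$\theta\to1$, uniformly in $x$.

Taking $L=(1-\eps)2^ky$ in~\eqref{eq:mean} and letting $k\to\infty$, we get
$F((1-\eps)y)\leq(1+\eps)(f(y)+1)$ for all $y\geq y_\eps$. Hence
\begin{equation}\label{eq:liminf}
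  \liminf_{L\to\infty}f(L)/F(L)\geq1 .
\end{equation}

Now fix $\eps<1/4$. There is a finite set $\mathcal Y$ such that every $L>0$ can be
written $L=\theta2^ky$, with $y\in\mathcal Y$, $k\in\Z$ and
$1-2\eps\leq\theta\leq1-\eps$. After multiplying $\mathcal Y$ by a large power of $2$, we
may assume that $y\geq y_\eps$ and $f(y)\vee\eps^{-1}\leq(1+\eps)F(y)$ for all
$y\in\mathcal Y$. By~\eqref{eq:iter} and the law of large numbers in $L^1$, as
$L\to\infty$,
\[
  \E\bigl(X(e^L)-(1+\eps)4^kf(y)\bigr)_+\leq(1+\eps)4^k(1+o(1)).
\]
Since $4^kF(y)=F(L/\theta)$ and $\eps$ is arbitrary, $\E(X(e^L)/F(L)-1)_+\to0$. Combined
with~\eqref{eq:liminf}, this proves that $X(e^L)/F(L)\to1$ in $L^1$. The theorem follows
from~\eqref{eq:poisson} and~\eqref{eq:depoisson}, with $\Phi=F/8$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

In this section $d\geq3$. Since $\log b<1/(d-1)$, we have $\gamma>(d-1)\log6>d$.

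\begin{thm}\label{thm:high}
For $n\geq2$, we have $\E W_n\leq Cn^{-1/2}(\log n)^\gamma$. With probability tending to
one as $n\to\infty$,
\[
  W_n\geq\frac c{\sqrt n}\Bigl(\frac{\log n}{\log\log n}\Bigr)^\gamma .
\]
In particular, $W_n=n^{-1/2}(\log n)^{\gamma+o(1)}$ in expectation and in probability.
\end{thm}

\begin{rem}
The planar argument relies on the enumeration of planar maps and on guillotine
refinements of linear size, and we do not know how to extend it. We proceed instead in
two steps: every box of a $\Pi$-packing costs a fixed amount of waste, and a $\Pi$-packing
with small waste must have many boxes. The first step uses $d>2$.
\end{rem}

\subsection{Waste per box}

\begin{prop}\label{prop:perbox}
There exists $\tau>0$ such that, for all $V>0$ and $x>0$, the following holds with
probability at least $1-e^{-x}$. Every $\Pi$-packing with $N$ boxes and waste $W$ satisfies
$N\leq W/\tau+x$.
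\end{prop}

\begin{proof}
Define
\[
  Z(V,z,\tau)=\sum_{N\geq0}\frac{z^N}{N!}\int e^{-W/\tau}\dd B_1\cdots\dd B_N ,
\]
where the integral is over sequences of disjoint boxes in $Q$. A dilation shows that
$Z(V,z,\tau)=Z(V/\tau,z\tau^2,1)$. We will find $\Lambda\geq4$ and $\zeta>0$ such that, for
all $V$,
\begin{equation}\label{eq:RG}
  Z(V,\zeta,1)\leq Z(V,\zeta\Lambda^{-2},\Lambda).
\end{equation}
The right-hand side equals $Z(V/\Lambda,\zeta,1)$, and $Z(V,\zeta,1)\leq\exp(\zeta V^2)$.
Iterating~\eqref{eq:RG} then gives $Z(V,\zeta,1)\leq1$. With $\tau=(\zeta/e)^{1/2}$, this
means that $Z(V,e,\tau)\leq1$. By~\eqref{eq:mecke}, $Z(V,e,\tau)$ is the expectation of the
sum of $e^{N-W/\tau}$ over all $\Pi$-packings, so Markov's inequality proves the proposition.

Call a box \emph{large} if its volume is at least $M=4d\Lambda$. If the large boxes of a
packing leave the set $U$ uncovered, and there are $k$ other boxes, then
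$e^{-W}\leq e^{-|U|}e^{Mk}$. By Lemma~\ref{lem:hardcore}, summing over $k$ and integrating
over these other boxes gives at most
\[
  e^{-|U|}\exp\bigl(C(\zeta e^M)^{1/2}|U|\bigr)\leq e^{-|U|/2},
\]
provided that $\zeta$ is small enough in terms of $\Lambda$. To obtain~\eqref{eq:RG}, it is
thus enough to choose $\Lambda$ so that, for all $N\geq1$,
\begin{equation}\label{eq:shrink}
  \int_{\text{large}}e^{-W/2}\dd B_1\cdots\dd B_N
  \leq\Lambda^{-2N}\int e^{-W'/\Lambda}\dd B'_1\cdots\dd B'_N .
\end{equation}
Here the first integral is over packings $\mathbf B$ by large boxes, and the second is over
all packings $\mathbf B'$, whose waste is denoted by $W'$.

For a face $F$ of a box, let $x_F$ be its coordinate and $|F|$ its $(d-1)$-dimensional volume.
Say that $\mathbf B'$ is a \emph{shrinking} of $\mathbf B$ if it is obtained by moving every face
$F$ inwards by at most $\Lambda/|F|$. Each side length then decreases by a proportion at most
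$1/(2d)$. Hence the face $F'$ corresponding to $F$ satisfies $|F|/2\leq|F'|\leq|F|$. Moreover
$W'\leq W+2d\Lambda N$. The shrinkings of $\mathbf B$ have measure $\prod_F(\Lambda/|F|)$. By
Fubini's theorem, the left-hand side of~\eqref{eq:shrink} is at most
\[
  e^{2dN}\int e^{-W'/\Lambda}J(\mathbf B')\dd\mathbf B',\qquad
  J(\mathbf B')=\prod_F\frac{2|F'|}\Lambda\int e^{-W/4}\dd\mathbf B ,
\]
where the last integral is over the packings of which $\mathbf B'$ is a shrinking.

Push $F'$ outwards until it would enter another box of $\mathbf B$ or leave $Q$. Let $x_F^*$ be
the coordinate at which it stops, and call the box or wall that stops it the \emph{obstacle} of
$F$ (ties are broken by the indices). The prism swept between $x_F$ and $x_F^*$ is uncovered by
$\mathbf B$. Prisms with the same outward direction are disjoint, so
\[
  W\geq\frac1{2d}\sum_F|F'|\,|x_F-x_F^*| .
\]
Order the boxes by increasing or by decreasing index. Call a face \emph{good} if its obstacle is
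a wall or a box that comes before its own box. For one of the two orders, at least $dN$ of the
$2dN$ faces are good. For a good face, $x_F^*$ can be computed from $\mathbf B'$ and the earlier
boxes of $\mathbf B$ alone.

Fix the order and the set of good faces, for which there are at most $2\cdot4^{dN}$ choices. Bound
$e^{-W/4}$ by $\prod_{F\text{ good}}\exp(-|F'||x_F-x_F^*|/(8d))$, and integrate over the boxes,
starting with the last one. A good face contributes at most $16d/|F'|$, and any other face at most
$\Lambda/|F'|$. If $\Lambda\geq32d$, we obtain $J(\mathbf B')\leq(C\Lambda^{-d})^N$, where $C$ does
not depend on $\Lambda$. Since $d\geq3$, inequality~\eqref{eq:shrink} holds for $\Lambda$ large
enough.
\end{proof}

\subsection{The exponent of the logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The upper bound follows from Proposition~\ref{prop:upper}. By~\eqref{eq:poisson}
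and~\eqref{eq:depoisson}, it remains to show that $X(V)\geq c(L/\log L)^\gamma$ with probability
tending to one. Let $Q$ be a cube and let $L$ be large.

Given a sequence of $N$ boxes in $Q$, list their faces box by box. Let $g_F$ be the distance from
the hyperplane of $F$ to the nearest parallel hyperplane that contains a wall or an earlier face.
Integrating over one coordinate at a time, starting with the last one, gives
\[
  \int\prod_Fg_F^{1/L-1}\dd B_1\cdots\dd B_N
  \leq\Bigl(4(N+1)\int_0^Vg^{1/L-1}\dd g\Bigr)^{2dN}\leq(8eNL)^{2dN}.
\]
By~\eqref{eq:mecke} and Markov's inequality, with probability at least $1-1/L$,
\begin{equation}\label{eq:gaps}
  \sum_F\log g_F\geq-CN\log(NL)
\end{equation}
for all $N\geq1$ and all sequences of $N$ distinct boxes of $\Pi$ contained in $Q$. We work on the
intersection of this event with that of Proposition~\ref{prop:perbox} for $x=L$.

Consider a $\Pi$-packing $B_1,\dots,B_N$ with waste $W\leq L^\gamma$, listed by decreasing volume.
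Then $N\leq CL^\gamma$. It suffices to prove that $N\geq c(L/\log L)^\gamma$, because
$W\geq\tau(N-L)$.

Let $\alpha_i\in\R^d$ be the vector of the logarithms of the side lengths of $B_i$, and let
$\ell_i=\log|B_i|$. For a face $F$ of $B_i$ orthogonal to the $j$th axis, let $\beta_F$ be
$\alpha_i$ with its $j$th entry replaced by $\log g_F$. Let $\sigma_F=\log(g_F|F|)$ be the sum of the
entries of $\beta_F$. Put $\kappa=d(\gamma+1)\log L$ and $\mathbf u=(1/d,\dots,1/d)$. Inequalities
between vectors are understood entrywise. We claim that, for every $\theta\in\R^d$ with
$\sum_j\theta_j\geq\kappa$,
\begin{equation}\label{eq:grid}
  \mathbf 1\{\theta<L\mathbf u\}+\#\{F:\theta<\beta_F\}
  \leq\#\{i:\theta<\alpha_i+\kappa\mathbf u\}.
\end{equation}

The left-hand side vanishes unless $\theta<L\mathbf u$, which we therefore assume. Let $G$ be the
intersection of $Q$ with a uniformly shifted lattice of spacings $t_j=e^{\theta_j}$. It is not empty.
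The probability that $G$ meets the uncovered set is at most $We^{-\kappa}$. The probability that it
meets a box not counted on the right of~\eqref{eq:grid} is at most $Ne^{-\kappa/d}$. Both tend to
zero, so we can fix a shift for which $G$ is partitioned by the counted boxes and avoids the
hyperplanes of all faces.

Let $F$ be orthogonal to the $j$th axis, with $\theta<\beta_F$. Some line of $G$ parallel to this axis
passes through the interior of $F$. It has points of $G$ on both sides of $F$, since $F$ is farther than
$t_j$ from the walls. The two points of this line that are adjacent to $F$ lie in different boxes. So
$F$ determines an active gap in the sense of Lemma~\ref{lem:active}. Two such parallel faces are more
than $t_j$ apart, and hence determine different gaps. Lemma~\ref{lem:active} now gives~\eqref{eq:grid}.

Let $p>d-1$. By translation and homogeneity, there is $c_p\in(0,\infty)$ such that, for $\beta\in\R^d$,
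\[
  \int_{\theta<\beta,\ \sum_j\theta_j>\kappa}\Bigl(\sum_j\theta_j-\kappa\Bigr)^{p-d}\dd\theta
  =c_p\Bigl(\sum_j\beta_j-\kappa\Bigr)_+^p .
\]
Put $T_p=\sum_{i:\ell_i>0}\ell_i^p$. Integrating~\eqref{eq:grid} against this weight yields
\begin{equation}\label{eq:power}
  (L-\kappa)^p+\sum_F(\sigma_F-\kappa)_+^p\leq T_p .
\end{equation}

Let $\delta_i$ be the sum of $\log g_F$ over the faces of $B_i$. The product of $|F|$ over these faces is
$|B_i|^{2d-2}$, so the sum of the corresponding $\sigma_F$ is $\delta_i+2d\ell_i/b$. If $\ell_i>0$, the
tangent to the convex function $x\mapsto x_+^p$ at $\ell_i/b$ gives
\[
  \sum_{F\text{ face of }B_i}(\sigma_F-\kappa)_+^p
  \geq2d(\ell_i/b)^p+p(\ell_i/b)^{p-1}(\delta_i-2d\kappa).
\]
Apply~\eqref{eq:gaps} to the initial segments of the packing. As $N\leq CL^\gamma$, all the partial sums
of the sequence $\delta_i+C\log L$ are non-negative. The $\ell_i$ are non-increasing, so summation by parts
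gives $\sum_{i:\ell_i>0}\ell_i^{p-1}\delta_i\geq-C(\log L)T_{p-1}$. For $p\in\{\gamma,\gamma-1\}$, both of
which exceed $d-1$, inequality~\eqref{eq:power} therefore implies
\[
  (L-\kappa)^p+(b^{\gamma-p}-1)T_p\leq C(\log L)\,T_{p-1}.
\]
For $p=\gamma$, this gives $L^\gamma\leq C(\log L)T_{\gamma-1}$. For $p=\gamma-1$, together with H\"older's
inequality, it gives
\[
  T_{\gamma-1}\leq C(\log L)T_{\gamma-2}
  \leq C(\log L)N^{1/(\gamma-1)}T_{\gamma-1}^{(\gamma-2)/(\gamma-1)},
\]
that is, $T_{\gamma-1}\leq CN(\log L)^{\gamma-1}$. Hence $L^\gamma\leq CN(\log L)^\gamma$, as required.
\end{proof}

\section{Concluding remarks}

We have shown that the recursive packing of Section~\ref{sec:model} is optimal up to a constant factor in the
plane, and up to a power of $\log\log n$ in every other dimension $d\geq3$. A comparison with~\cite{Rhee} shows
that restricting oneself to simple packings multiplies the expected wasted area by $\exp(\Theta(\sqrt{\log n}))$.

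Two questions remain. First, we have not identified the function $\Phi$, and we do not know whether
$\Phi(x)/x^2$ is constant. Second, for $d\geq3$ we expect the upper bound of Theorem~\ref{thm:high} to give the
exact order. The loss in our proof comes from the factor $\log(NL)$ in~\eqref{eq:gaps}, which allows each face
to be aligned with any earlier face. In the plane, Lemma~\ref{lem:count} replaces it by a cost that depends only
on the areas of the cells.

\appendix
\section*{Appendix: Technical results}
\setcounter{section}{1}
\setcounter{thm}{0}

\begin{lem}\label{lem:count}
Let $d=2$. There is a constant $C_1$ such that, for all $Q$, $K$, $s\in\R$ and $A\geq0$, the frames with $K$ cells
that satisfy $\sum_c|\log a_c-s|\leq A$ belong to at most $(2+A/K)^{C_1K}$ classes.
\end{lem}

\begin{proof}
We first refine the frame by guillotine cuts, that is, by recursively splitting a rectangular region in two, in such
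a way that each cell is divided into at most four pieces. Partitions of this kind were constructed by d'Amore and
Franciosa~\cite{DF}; we include an argument for the form that we need.

The \emph{pieces} of a region are its non-empty intersections with the cells. A side of the region is \emph{clean} if
it meets no cell (recall that cells are open). All sides of $Q$ are clean. Consider a region with several pieces and a
clean side, say the bottom one. Let $P$ be a tallest piece among those adjacent to the top side. Cut the region along
the line containing the bottom of $P$, then cut the upper part along the two vertical sides of $P$, omitting trivial
cuts. Besides $P$, this produces at most three regions, each with a clean side and with fewer pieces, and we continue
in each of them.

The two vertical cuts split no piece. A piece split by the horizontal cut is not adjacent to the top side. As the
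bottom side is clean, such a piece still has the full height of its cell. The same holds with the directions exchanged.
So, along any chain of successive splittings of a cell, at most one is horizontal and at most one is vertical. There
are thus at most four final pieces per cell.

The sides of the final pieces form a connected plane graph with at most $32K$ edges, which we root at the lower left
corner of $Q$. Label each edge with its direction and with whether it lies on the boundary of a cell. Record the marked
cells and, in each cell $c$, a largest piece $P_c$. Call the result a \emph{diagram}. There are at most $12^m$ rooted
planar maps with $m$ edges (Tutte~\cite{Tutte}), hence at most $C^K$ diagrams. A diagram determines the cells, the
segments and their incidences. Since a cut is a straight path of edges across a region, we can also fix, for each
diagram, one binary tree of cuts that is valid for all its realizations. This tree has fewer than $8K$ nodes. It remains
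to count the possible values of $\lfloor\log w_c\rfloor$ and $\lfloor\log h_c\rfloor$ for a given diagram.

For a node $R$ of the tree, put $\lambda(R)=\log|R|-s$. The integers $\lceil\lambda(R)_+\rceil$ at the leaves have sum at
most $4A+4K$, so they can be chosen in at most $\{e(2+A/K)\}^{4K}$ ways. At an internal node, $\lceil\lambda(R)_+\rceil$
exceeds the larger of the values at the two children by $0$ or $1$. This gives at most $2^{4K}$ further choices.

Call a node \emph{useful} if it contains some $P_c$. The integers $\lceil\lambda(R)_-\rceil$ are non-decreasing along paths
from the root. The sum of their increments over the edges between useful nodes is at most
$\sum_c\lceil\lambda(P_c)_-\rceil\leq A+3K$, because $|P_c|\geq a_c/4$. So their values at the useful nodes can be chosen in
at most $\{e(2+A/K)\}^{8K}$ ways.

These data determine $\lambda(R)$ to within $1$ at each useful node. Let $R'$ be a useful child of $R$. According to the
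direction of the cut, its log-width is that of $R$ plus either $0$ or $\lambda(R')-\lambda(R)$. Going down from the root, the
integer part of the log-width therefore has a bounded number of possible values at each step. Finally, the width and the
height of $c$ are within a factor $4$ of those of $P_c$, which leaves a bounded number of choices per cell. Altogether there
are at most $C^K(2+A/K)^{12K}$ classes.
\end{proof}

The next proof uses the maximum degree method of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{lem:hardcore}
For any bounded measurable set $U\subset\R^d$ and any $z>0$,
\[
  \sum_{N\geq0}\frac{z^N}{N!}\int\mathbf 1\{B_1,\dots,B_N\text{ are disjoint and contained in }U\}
  \dd B_1\cdots\dd B_N\leq\exp(C\sqrt z\,|U|).
\]
\end{lem}

\begin{proof}
Every box contains a dyadic box $D$ whose sides are longer than a quarter of its own. The boxes associated with a given $D$
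have measure at most $16^d|D|^2$. For a finite family $\mathcal A$ of boxes, let $\Xi(\mathcal A,\lambda)$ be the sum of
$\lambda^{\#\mathcal I}$ over its disjoint subfamilies $\mathcal I$. Let $\mathcal A_k$ be the family of dyadic boxes of volume
$2^k$ contained in $U$. The left-hand side is at most $\prod_{k\in\Z}\Xi(\mathcal A_k,\lambda_k)$, where $\lambda_k=16^d4^kz$.
Put $m_k=2^{-k}|U|$. We will show that
\begin{equation}\label{eq:Xi}
  \log\Xi(\mathcal A_k,\lambda)\leq Cm_k\lambda^{3/4},\qquad 0<\lambda\leq1 .
\end{equation}
Disjoint subfamilies have at most $m_k$ members, so that $\log\Xi(\mathcal A_k,\lambda)\leq m_k(C+\log\lambda)$ for $\lambda>1$.
Since $m_k=4^d\sqrt z\,|U|\lambda_k^{-1/2}$, summing these two bounds over $k$ proves the lemma.

Let $\mathcal A\subset\mathcal A_k$ have $m\geq1$ members, and let $\mu(x)$ be the number of those that contain $x$. The
\emph{shape} of a dyadic box is the vector in $\Z^d$ of the binary logarithms of its sides. Two members containing $x$ have
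distinct shapes, and if these are at $\ell^1$ distance $r$, then their intersection has volume $2^{k-r/2}$. When $\mu(x)\geq1$,
some pair, possibly of equal boxes, has $r\geq\mu(x)^{1/d}-1$, and then $2^{r/2}\geq c\mu(x)^9$. By Jensen's inequality, the
number of ordered intersecting pairs in $\mathcal A$ is
\[
  \int_U\sum_{D,D'\ni x}\frac{\dd x}{|D\cap D'|}\geq c2^{-k}\int_U\mu(x)^9\dd x\geq cm(m/m_k)^8 .
\]
Hence some $D\in\mathcal A$ meets at least $\Delta_m=\lceil c(m/m_k)^8\rceil$ members of $\mathcal A$, itself included.

Put $\eps_m=\lambda^{3/4}\{1\vee(\Delta_m-1)\}^{-1/4}$ and $g(m)=\exp(\eps_1+\dots+\eps_m)$. The sequence $\eps_m$ is
non-increasing, and $\lambda e^{-(\Delta_m-1)\eps_m}\leq\eps_m$ because $\lambda\leq1$ and $x^{1/3}e^{-x}\leq1$. We prove by
induction on $m$ that $\Xi(\mathcal A,\lambda)\leq g(m)$. Distinguishing whether or not $D\in\mathcal I$, we get
\[
  \Xi(\mathcal A,\lambda)\leq g(m-1)+\lambda g(m-\Delta_m)
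  \leq g(m-1)\bigl(1+\lambda e^{-(\Delta_m-1)\eps_m}\bigr)\leq g(m).
\]
As $\eps_m\leq C\lambda^{3/4}\{1\wedge(m_k/m)^2\}$, we have $\sum_m\eps_m\leq Cm_k\lambda^{3/4}$, which gives~\eqref{eq:Xi}.
\end{proof}

The last lemma is a consequence of the splitting theorem of Lovitz and Petrov~\cite{LoPe} for product tensors. We give a short
direct proof.

\begin{lem}\label{lem:active}
Let $G=G_1\times\dots\times G_d$, where the $G_j$ are non-empty finite subsets of $\R$. Let $G$ be partitioned into $K$ non-empty
parts, each of which is the intersection of $G$ with a box. Call the gap between two consecutive elements of $G_j$ \emph{active}
if, on some line of $G$ parallel to the $j$th axis, the two points bounding this gap lie in different parts. Then the total number
of active gaps is at most $K-1$.
\end{lem}

\begin{proof}
Let $H_j$ be the space of functions on $G_j$ spanned by the indicators of the $j$th sides of the parts. By following lines parallel
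to the $j$th axis, we see that $H_j$ contains the constants and the indicator of the set of points below each active gap. So, if
there are $k_j$ active gaps in $G_j$, the subspace $H_j^0$ of functions with zero mean has dimension at least $k_j$.

Let $Y=(Y_1,\dots,Y_d)$ be uniform on $G$, and let $I$ be the part containing $Y$. The map $f\mapsto\E[f(Y_j)\mid I]$ is injective on
$H_j$, since a function in its kernel is orthogonal to all the generators. The coordinates of $Y$ are independent, and they are also
independent given $I$. Hence, for $j\neq l$, $f\in H_j^0$ and $g\in H_l^0$,
\[
  \E\bigl[\E[f(Y_j)\mid I]\,\E[g(Y_l)\mid I]\bigr]=\E[f(Y_j)g(Y_l)]=0 .
\]
The images of the spaces $H_j^0$ are thus mutually orthogonal in the space of centred functions of $I$, whose dimension is $K-1$.
\end{proof}

\end{document}
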